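# Isomorphisms between the Sine$_\beta$ processes and Poisson point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\beta>0$ the Sine$_\beta$ process, the bulk limit of the $\beta$ ensembles of random matrix theory, is isomorphic to a homogeneous Poisson point process. For $\beta=2$ the process is determinantal and the result is due to S. Osada. For general $\beta$ we use the convexity of the logarithmic interaction instead. We show that Sine$_\beta$ can be coupled with a concatenation of independent blocks so that all but a small fraction of the points coincide exactly.

## 1. Introduction and the main result

This paper concerns the classification of stationary point processes on $\mathbb R$ as measure-preserving flows. By Ornstein's theory [23, 24], the Poisson point process of any positive intensity is a model of the unique Bernoulli flow of infinite entropy. We ask whether the one-dimensional log-gas belongs to the same class.

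The log-gas at inverse temperature $\beta>0$ is the Sine$_\beta$ process [13, 22, 31]. For $\beta=1,2,4$ it describes the bulk eigenvalues of the Gaussian orthogonal, unitary and symplectic ensembles. Its behaviour is far from that of independent points. The number variance grows logarithmically [21], and the configuration outside an interval determines the number of points inside [6, 7]. For large $\beta$ it is locally close to a lattice. We show that none of these features is an isomorphism invariant separating it from the Poisson process.

Let $\mathsf{Conf}(\mathbb R)$ be the space of integer-valued Radon measures with the vague topology, and let $\mathsf T_a$ be translation by $a$. We identify simple configurations with sets. Two stationary point processes are *isomorphic* if there is a measure-preserving bijection between sets of full measure, measurable in both directions, that commutes with every $\mathsf T_a$ almost surely.

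Let $\Lambda$ be the measure on finite sets that equals $dx_1\cdots dx_k/k!$ on $k$-point sets. The *circular $\beta$ ensemble* $\mu_n$ is the law on $n$-point subsets of $\mathbb T_n=\mathbb R/n\mathbb Z$ with $\Lambda$-density

$$
\rho_n(X)=\frac{n!}{n^n}\,\frac{\Gamma(1+\beta/2)^n}{\Gamma(1+\beta n/2)}\exp\Big(-\beta\sum_{j<k}g_n(x_k-x_j)\Big),\qquad g_n(x)=-\log\Big|2\sin\frac{\pi x}{n}\Big|. \tag{1.1}
$$

We also regard $X$ as an $n$-periodic subset of $\mathbb R$. Killip and Stoiciu [13] proved that $\mu_n$ converges weakly as $n\to\infty$. The limit is Sine$_\beta$, a simple stationary point process of intensity one.

Our main theorem is the following.

**Theorem 1.1.** *For every $\beta>0$, the Sine$_\beta$ process is isomorphic to a homogeneous Poisson point process.*

In particular, the Sine$_\beta$ processes are isomorphic to one another. Each is an invertible equivariant function of a Poisson process, is mixing of all orders, and has countable Lebesgue spectrum.

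We derive Theorem 1.1 from a coupling. For a stationary point process $X$ and $\ell\in\mathbb N$, let $X^\ell$ be the process whose restrictions to the intervals $[b\ell,(b+1)\ell)$, $b\in\mathbb Z$, are independent and have the same laws as those of $X$.

**Theorem 1.2.** *Let $X$ be Sine$_\beta$. For all large $\ell$ there is a $\mathsf T_\ell$-invariant coupling of $X$ and $X^\ell$ such that*

$$
\frac1\ell\,\mathsf E\big|(X\triangle X^\ell)\cap[0,\ell)\big|\le C_\beta\Big(\frac{\log\log \ell}{\log \ell}\Big)^{1/4}.
$$

The Bernoulli property of stationary determinantal processes was established on $\mathbb Z^d$ by Lyons and Steif [18] and by Shirai and Takahashi [29], and on countable amenable groups by Lyons and Thom [19]. S. Osada [25] treated $\mathbb R^d$, and his theorem contains the case $\beta=2$ of Theorem 1.1. The proofs in [18, 19, 25] approximate the kernel and use stochastic domination between ordered kernels. No such kernel is available for general $\beta$.

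For general $\beta$, Dumaz and Malvy [8] proved decay of correlations. Uniqueness for the DLR equations, within natural classes, was proved by Assiotis [1] and by Chabredier and Leblé [5]. Assiotis and Suzuki [2] proved tail triviality; see also [5]. Tail triviality gives the Kolmogorov property of the flow. This does not determine the isomorphism class, since there are Kolmogorov flows that are not Bernoulli [30]. To our knowledge, Theorem 1.1 is new for every $\beta\ne2$, including $\beta=1,4$.

The energy in (1.1) is convex in the ordered positions, a fact used in [3, 10]. Convexity readily compares the *gaps* of two configurations, but the Bernoulli property requires us to match *positions*. We do this with Sheffield's cluster swapping [27], which exchanges groups of particles between two independent samples. The main point is that the clusters are small. If large clusters contained many particles, swapping them would shift one sample relative to the other. A swap preserves the squared distance between the samples. We show that almost all of this squared distance is taken up by short-wavelength fluctuations, which are very costly to suppress, so no room is left for a shift. Couplings of height functions were used for a related purpose by Ray and Spinka [26].

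The paper is organized as follows. In Section 2 we reduce the Bernoulli property to a coupling with independent blocks. In Section 3 we estimate the fluctuations of $\mu_n$. In Section 4 we introduce the cluster representation and turn entropy bounds into couplings. In Section 5 we cut a large ensemble into blocks and bound their entropy. In Section 6 we prove Theorems 1.2 and 1.1.

Throughout, $C$ and $c$ are positive constants depending only on $\beta$, unless stated otherwise.

## 2. A criterion for the Bernoulli property

For two finite-valued processes, $\bar d$ is the upper limit as $m\to\infty$ of the least expected proportion of disagreements among the coordinates $0,\dots,m-1$, taken over all couplings.

**Definition 2.1.** A stationary finite-valued process $Z$ is *almost block independent* if $\bar d(Z,Z^\ell)\to0$ as $\ell\to\infty$. Here $Z^\ell$ is the concatenation of independent copies of $(Z_0,\dots,Z_{\ell-1})$.

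We use three results of isomorphism theory.

**Lemma 2.2.**

1. ([28, Section IV.1], [23]) *An ergodic almost block independent process is a factor of an i.i.d. process, and hence is isomorphic to a Bernoulli shift.*
2. ([24, III.6, Theorem 5]) *An ergodic automorphism generated by an increasing sequence of Bernoulli factors is Bernoulli.*
3. ([24, III.6, Theorem 10]) *A measure-preserving flow whose time-one map is Bernoulli with infinite entropy is isomorphic to a homogeneous Poisson point process.*

**Proposition 2.3.** *Let $X$ be a simple stationary point process. Suppose that for all large $\ell$ there is a $\mathsf T_\ell$-invariant coupling with $X^\ell$ such that $\varepsilon_\ell:=\ell^{-1}\mathsf E|(X\triangle X^\ell)\cap[0,\ell)|\to0$. Then $\mathsf T_1$ is Bernoulli.*

*Proof.* For $k\in\mathbb N$ and $z\in\mathbb Z$, put

$$
Z^{(k)}_z=\Big(\min\big\{X\big(z+2^{-k}[i,i+1)\big),\,k\big\}\Big)_{0\le i<2^k}.
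$$

The factors $Z^{(k)}$ increase with $k$ and generate. The coupling shows that $Z^{(k)}$ is almost block independent.

Let $f$ depend on finitely many coordinates of $Z^{(k)}$. Its ergodic averages along $X^\ell$ converge to a constant. Hence their limit along $X$ is within $C_f\varepsilon_\ell$ of a constant in $L^1$. Since $\ell$ is arbitrary, this limit is constant, and $\mathsf T_1$ is ergodic. Now apply Lemma 2.2(1) and (2). ∎

We write $D(\cdot\|\cdot)$ for relative entropy. Besides the chain rule and data processing, we use the standard inequalities

$$
P(\mathcal A)\le\frac{D(P\|Q)+\log2}{\log(1/Q(\mathcal A))},\qquad \sum_{b}D(P_b\|Q)\le D(P\|Q^{\otimes B}). \tag{2.1}
$$

In the second, $P_b$ are the marginals of a law $P$ on a $B$-fold product.

**Lemma 2.4** (Marton [20]). *Let $I$ be finite, let $P$ be a law on $\{\pm1\}^I$, and let $U$ be the uniform law. There is a coupling $(s,s^\circ)$ of $P$ and $U$ with $\sum_{i}\mathsf P(s_i\ne s_i^\circ)^2\le\frac12D(P\|U)$.*

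*Proof.* Order $I$. Given the earlier coordinates, couple $s_i$ optimally with a fair sign. Then apply Pinsker's inequality, Jensen's inequality and the chain rule. ∎

## 3. Fluctuations of the circular $\beta$ ensembles

We first label the particles. Let

$$
\Omega_n=\{x\in\mathbb R^n: x_1<\dots<x_n<x_1+n\},\qquad x_{k+n}:=x_k+n.
$$

Write

$$
x_k=k+t(x)+w_k(x),\qquad \sum_{k=1}^nw_k(x)=0.
$$

The relabelling $x_k\mapsto x_{k+1}$ increases $t$ by one and shifts $w$ cyclically. Thus every $n$-point set $X\subset\mathbb T_n$ has exactly one lift to $\Omega_n$ with $t\in[0,1)$. We call it the *standard lift* and write $w(X)$ for its $w$-component.

Let $\mathsf m$ be the measure on $\Omega_n$ with Lebesgue density (1.1). It factorizes as

$$
\mathsf m=dt\otimes\lambda_n(dw),
$$

and its restriction to $\{0\le t<1\}$ is the law of the standard lift under $\mu_n$. The probability measure $\lambda_n$ is invariant under cyclic shifts, so $\mathsf Ew_k=0$. It is log-concave, because $g_n''(y)\ge y^{-2}$ on $(0,n)$. Put $\sigma_n^2=\mathsf Ew_k^2$.

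Products and linear images of log-concave measures are log-concave. We also need the following facts, in which the constants are universal.

**Lemma 3.1.** *Let $Z$ be a log-concave random vector in $\mathbb R^d$.*

1. ([17, Section 5]) *If $d=1$ and $\operatorname{Var}Z=\sigma^2$, then the density of $Z$ is at most $1/\sigma$, and $\mathsf P(|Z-\mathsf EZ|\ge a\sigma)\le e^{1-a}$. If also $Z\ge0$, then $\mathsf EZ^2\le C(\mathsf EZ)^2$.*
2. (Brascamp–Lieb [4]) *If the density is $e^{-V}$ on a convex open set and $\nabla^2V>0$, then $\operatorname{Var}\langle f,Z\rangle\le\mathsf E\sup_{\zeta\ne0}\langle f,\zeta\rangle^2/\langle\zeta,\nabla^2V(Z)\zeta\rangle$.*
3. (Klartag [14], with Gromov–Milman [11]) *Put $\kappa=\|\operatorname{Cov}Z\|_{\rm op}\log(d+1)$. Every $1$-Lipschitz $F$ satisfies $\operatorname{Var}F(Z)\le C\kappa$ and $\mathsf P(|F(Z)-\mathsf EF(Z)|\ge a)\le Ce^{-ca/\sqrt\kappa}$.*

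The covariance matrix of $w$ is circulant. Its eigenvectors are $e_j=(n^{-1/2}e^{2\pi ijk/n})_k$ for $-n/2<j\le n/2$. Let $\gamma_j$ be the eigenvalues. Then $\gamma_0=0$ and $\sum_j\gamma_j=n\sigma_n^2$.

**Lemma 3.2.** *We have $\gamma_j\le Cn/|j|$ for $j\neq0$.*

*Proof.* Let $I$ be the set of integers in $[n/(4|j|),\,n/(2|j|)]$. Then $|I|\ge cn/|j|$, and $|e^{2\pi ijd/n}-1|\ge1$ for $d\in I$. Hence, for $\zeta\in\mathbb R^n$ with cyclic indices,

$$
|\langle e_j,\zeta\rangle|\le\frac1{|I|\sqrt n}\sum_{d\in I}\sum_{k=1}^n|\zeta_{k+d}-\zeta_k|.
$$

The Hessian of $\beta\sum_{j<k}g_n(x_k-x_j)$, evaluated at $\zeta$, is at least

$$
\frac\beta2\sum_{d\in I}\sum_{k=1}^n\frac{(\zeta_{k+d}-\zeta_k)^2}{(x_{k+d}-x_k)^2}.
$$

Apply the Cauchy–Schwarz inequality, and then Lemma 3.1(2) to the real and imaginary parts of $e_j$. This gives

$$
\gamma_j\le\frac{C}{n|I|^2}\sum_{d\in I}\sum_{k=1}^n\mathsf E(x_{k+d}-x_k)^2.
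$$

The variable $x_{k+d}-x_k$ is positive and log-concave with mean $d$. Its second moment is therefore at most $Cd^2$, and the claim follows. ∎

**Lemma 3.3.** *For $X\sim\mu_n$ and $r,a>0$,*

$$
\mathsf P\big(|X((0,r])-r|\ge a\big)\le C\exp\Big(-\frac{ca}{\sqrt{\log(2+r+a)}}\Big).
$$

*Proof.* By Lemma 3.2,

$$
\operatorname{Var}(x_{k+d}-x_k)=\frac4n\sum_j\gamma_j\sin^2\frac{\pi jd}n\le C\log(2+d).
$$

So Lemma 3.1(1) gives

$$
\lambda_n\big(|x_{k+d}-x_k-d|\ge a-1\big)\le Ce^{-ca/\sqrt{\log(2+d)}}. \tag{3.1}
$$

We may assume $a\ge2$. Let $\iota$ be the label with $x_\iota\le0<x_{\iota+1}$.

- If $X((0,r])\ge r+a$, then $x_{\iota+1+d}-x_{\iota+1}\le d-a+1$ for $d=\lceil r+a\rceil-1$.
- If $X((0,r])\le r-a$, then $x_{\iota+d}-x_\iota\ge d+a-1$ for $d=\lfloor r-a\rfloor+1$.

By rotation invariance, the gaps seen from $\iota$ have their law under $\lambda_n$ weighted by $x_1-x_0$. This weight has bounded second moment. The claim follows from (3.1) and the Cauchy–Schwarz inequality. ∎

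Let $h_X$ be the right-continuous $n$-periodic function of mean zero with $dh_X=X-dy$. In terms of a lift, $h_X(y)=k+t+\frac12-y$ on $[x_k,x_{k+1})$. Put $p_j=\sum_ke^{2\pi ijx_k/n}$. Direct integration and Parseval's identity give

$$
\int_0^nh_X^2\,dy=|w(X)|^2+\frac n{12}=\frac n{2\pi^2}\sum_{j\ge1}\frac{|p_j|^2}{j^2}. \tag{3.2}
$$

Similarly, the number variance under $\mu_n$ is

$$
v_n(r):=\mathsf E\big(X((0,r])-r\big)^2=\frac2{\pi^2}\sum_{j\ge1}\frac{\mathsf E|p_j|^2}{j^2}\sin^2\frac{\pi jr}n. \tag{3.3}
$$

In the next lemma it matters that the leading constants match.

**Lemma 3.4.** *We have*

$$
\Big|\sigma_n^2-\frac{\log n}{\beta\pi^2}\Big|\le C,\qquad v_n(r)\le\frac{2\log(2+r)}{\beta\pi^2}+C\quad(0\le r\le n/2).
$$

*Proof.* Put $\alpha=2/\beta$. Jiang and Matsumoto [12, Theorem 1] proved that, for $j\le n$, the ratio $\mathsf E|p_j|^2/(\alpha j)$ lies between $1$ and $\big(1-\frac{\alpha-1}{n-j+\alpha}\big)^j$. Hence

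$$
\Big|\mathsf E|p_j|^2-\frac{2j}\beta\Big|\le\frac{Cj^2}n\qquad(1\le j\le n/2).
$$

By Lemma 3.3, $v_n(r)\le C$ for $r\le2$. Averaging (3.3) over $r\in[0,2]$ gives

$$
\sum_{j>n/2}\frac{\mathsf E|p_j|^2}{j^2}\le C.
$$

The first assertion now follows from (3.2). The second follows from (3.3) and

$$
\sum_{j\le n/2}\frac1j\sin^2\frac{\pi jr}n\le\frac12\log(2+r)+C.
$$

To check this bound, use $|\sin y|\le|y|$ for $j\le n/r$. For $j>n/r$, write $\sin^2y=\frac12-\frac12\cos2y$ and sum the cosine terms by parts. ∎

From now on $L=\log n$, and $n$ is large.

**Lemma 3.5.** *There is $C_1$ such that, with $\theta_n=2n\sigma_n^2-C_1n\log L$,*

$$
(\lambda_n\otimes\lambda_n)\big(|w-w'|^2<\theta_n\big)\le e^{-cL^9}.
$$

*Proof.* Let $Z$ be the orthogonal projection of $w-w'$ onto the modes $|j|>L^{20}$. It is log-concave. By Lemma 3.2,

$$
2n\sigma_n^2-Cn\log L\le\mathsf E|Z|^2\le2n\sigma_n^2,\qquad \|\operatorname{Cov}Z\|_{\rm op}\le CnL^{-20}.
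$$

Apply Lemma 3.1(3) to $|Z|$, with $\kappa\le CnL^{-19}$ and $a=\sqrt{n/L}$. Outside an event of probability $Ce^{-cL^9}$,

$$
|w-w'|^2\ge|Z|^2\ge(\mathsf E|Z|)^2-2a\,\mathsf E|Z|\ge\mathsf E|Z|^2-Cn.
$$

In the last step we used $\sigma_n^2\le CL$. ∎

## 4. Cluster representations of pairs of ensembles

We recall cluster swapping [27] in the form of the Edwards–Sokal coupling [9].

For almost every $(x,x')\in\Omega_n^2$, put

$$
\underline x_k=\min(x_k,x_k'),\qquad\overline x_k=\max(x_k,x_k'),\qquad s_k=\operatorname{sgn}(x_k-x_k').
$$

Both $\underline x$ and $\overline x$ belong to $\Omega_n$. For any sign vector $s$, let $x^s_k$ be $\overline x_k$ if $s_k=1$ and $\underline x_k$ if $s_k=-1$. Thus $(x,x')=(x^s,x^{-s})$.

Let $g$ equal $g_n$ on $(0,n)$ and $+\infty$ elsewhere. This is a convex function. For $1\le j<k\le n$, define

$$
W^{=}_{jk}=e^{-\beta[g(\underline x_k-\underline x_j)+g(\overline x_k-\overline x_j)]},\qquad
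W^{\ne}_{jk}=e^{-\beta[g(\underline x_k-\overline x_j)+g(\overline x_k-\underline x_j)]}.
$$

The two pairs of arguments have the same sum, and the second pair is more spread out. Hence $W^{\ne}_{jk}\le W^=_{jk}$.

Given $(x,x')$, form a random graph $\omega$ on $\{1,\dots,n\}$. Independently for each pair $j<k$ with $s_j=s_k$, join $j$ and $k$ with probability $1-W^{\ne}_{jk}/W^=_{jk}$. We call the components of $\omega$ *clusters*, and we write $\xi=(\underline x,\overline x,\omega)$.

We restrict attention to the set

$$
\mathcal D=\Big\{0\le t(x)+t(x')<2,\ \max_k|x_k-x_k'|\le2n+1\Big\}.
$$

It depends only on $(\underline x,\overline x)$. Since $|w_k|<n$, it contains every pair of standard lifts. On $\mathcal D$ the point $(t(x),t(x'))$ lies in a region of area $4n+2$. Therefore

$$
1\le(\mathsf m\otimes\mathsf m)(\mathcal D)\le5n. \tag{4.1}
$$

Let $Q$ be the law of $(\xi,s)$ when $(x,x')$ has the normalized restriction of $\mathsf m\otimes\mathsf m$ to $\mathcal D$.

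**Lemma 4.1.** *Under $Q$ and given $\xi$, the signs are constant on clusters, and the signs of the clusters are independent and fair.*

*Proof.* The map $(x,x')\mapsto(\underline x,\overline x,s)$ is piecewise a permutation of coordinates. The pair $j<k$ contributes $W^=_{jk}$ to the density of $\mathsf m\otimes\mathsf m$ if $s_j=s_k$, and $W^{\ne}_{jk}$ otherwise. The convention $g=+\infty$ gives weight zero to sign vectors that violate the ordering. So the density of $(\xi,s)$ is proportional to

$$
1_{\mathcal D}\prod_{jk\notin\omega}W^{\ne}_{jk}\prod_{jk\in\omega}(W^=_{jk}-W^{\ne}_{jk})\,1_{\{s_j=s_k\}}.
$$

This depends on $s$ only through the requirement that $s$ be constant on clusters. ∎

The next proposition is the main step of the proof.

**Proposition 4.2.** *Fix $A>0$, and let $n$ be large depending on $A$ and $\beta$. Let $Y=(Y_1,\dots,Y_B)$ be random $n$-point subsets of $\mathbb T_n$ such that*

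$$
D\big(\operatorname{law}(Y)\,\|\,\mu_n^{\otimes B}\big)\le ABL^6,\qquad\frac1B\sum_b\mathsf E|w(Y_b)|^2\le n\sigma_n^2+An. \tag{4.2}
$$

*Then $Y$ can be coupled with $Y'\sim\mu_n^{\otimes B}$ so that*

$$
\sum_b\mathsf E|Y_b\triangle Y_b'|\le C_{A,\beta}\,Bn\Big(\frac{\log L}{L}\Big)^{1/4}.
$$

*Proof.* In this proof the constants may depend on $A$. First take $Y'$ independent of $Y$. For each $b$, form $(\xi_b,s_b)$ from the standard lifts of $Y_b$ and $Y_b'$, sampling the $B$ graphs independently. Let $P$ be the joint law of these $B$ pairs. By (4.1) and (4.2),

$$
D(P\|Q^{\otimes B})\le ABL^6+B\log(5n)\le CBL^6. \tag{4.3}
$$

Call a cluster *large* if it has more than $n/L^8$ labels. Each graph has at most $L^8$ large clusters.

In Steps 1 and 2, we choose $b$ uniformly at random and drop it from the notation. Thus $x$ and $x'$ are the standard lifts of $Y_b$ and $Y_b'$.

**Step 1: swapping large clusters does not reduce the fluctuations.** Let

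$$
\mathcal S=\big\{(\xi,s):|w(x^s)-w(x^{-s})|^2<\theta_n\big\}.
$$

By Lemma 3.5 and the area bound leading to (4.1), $Q(\mathcal S)\le5ne^{-cL^9}$.

Let $\mathcal A$ be the set of $(\xi,s)$ that can be brought into $\mathcal S$ by changing the signs of some large clusters, possibly none. By Lemma 4.1,

$$
Q(\mathcal A)\le2^{L^8}Q(\mathcal S)\le e^{-cL^9}.
$$

Now (2.1) and (4.3) give

$$
\mathsf P(\mathcal A)\le CL^{-3}. \tag{4.4}
$$

**Step 2: few labels lie in large clusters.** Put $\varphi=x-x'$. The vector $w(x')$ is centered and independent of $x$. Hence (4.2) gives

$$
\mathsf E|\varphi|^2\le n+\mathsf E|w(x)|^2+n\sigma_n^2\le2n\sigma_n^2+Cn. \tag{4.5}
$$

For any sign vector $\tilde s$, the difference $x^{\tilde s}-x^{-\tilde s}$ has coordinates $\tilde s_k|\varphi_k|$. Separating its mean from the remainder, we obtain

$$
|\varphi|^2=n\Big(\frac1n\sum_k\tilde s_k|\varphi_k|\Big)^2+|w(x^{\tilde s})-w(x^{-\tilde s})|^2. \tag{4.6}
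$$

Let $\mathcal L$ be the union of the large clusters. Apply (4.6) to the two vectors obtained from $s$ by making all signs on $\mathcal L$ positive, or all negative. The two means differ by $\frac2n\sum_{k\in\mathcal L}|\varphi_k|$. Outside $\mathcal A$, the last term of (4.6) is at least $\theta_n$ for both vectors. Therefore

$$
n\Big(\frac1n\sum_{k\in\mathcal L}|\varphi_k|\Big)^2\le|\varphi|^2-\theta_n\qquad\text{outside }\mathcal A.
$$

By (4.4) and (4.5),

$$
\mathsf E\big[(|\varphi|^2-\theta_n)1_{\mathcal A^c}\big]\le\mathsf E|\varphi|^2-\theta_n+2n\sigma_n^2\,\mathsf P(\mathcal A)\le Cn\log L.
$$

Hence

$$
\mathsf E\Big[1_{\mathcal A^c}\frac1n\sum_{k\in\mathcal L}|\varphi_k|\Big]\le C\sqrt{\log L}.
$$

On the other hand, $w_k(x')$ is independent of $(x,t(x'))$, and its density is at most $1/\sigma_n$. So $\mathsf P(|\varphi_k|\le a)\le2a/\sigma_n$ for every $a>0$. Splitting $\mathcal L$ according to whether $|\varphi_k|\le a$, we get

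$$
\frac{\mathsf E|\mathcal L|}n\le\mathsf P(\mathcal A)+\frac{2a}{\sigma_n}+\frac{C\sqrt{\log L}}a.
$$

Take $a=(L\log L)^{1/4}$. Since $\sigma_n\ge c\sqrt L$ by Lemma 3.4,

$$
\frac{\mathsf E|\mathcal L|}n\le C\Big(\frac{\log L}L\Big)^{1/4}. \tag{4.7}
$$

**Step 3: the coupling.** Condition on $\Xi=(\xi_1,\dots,\xi_B)$. Let $D_\Xi$ be the relative entropy of the conditional law of all the cluster signs with respect to fair signs. By Lemma 4.1, the chain rule and (4.3),

$$
\mathsf ED_\Xi\le CBL^6.
$$

Use Lemma 2.4 to construct cluster signs $s^\circ$ that are independent and fair given $\Xi$. Let $\Delta$ be the total number of labels, in all $B$ blocks, at which $s$ and $s^\circ$ differ.

The clusters that are not large have squared sizes summing to at most $Bn^2/L^8$. The Cauchy–Schwarz inequality and (4.7) therefore give

$$
\mathsf E\Delta\le B\,\mathsf E|\mathcal L|+\Big(\frac{Bn^2}{L^8}\,\mathsf ED_\Xi\Big)^{1/2}\le CBn\Big(\frac{\log L}L\Big)^{1/4}.
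$$

Let $\widetilde Y$ and $\widetilde Y'$ be the $B$-tuples of configurations given by $x^{s^\circ}$ and $x^{-s^\circ}$. They have the same law, because $s^\circ$ and $-s^\circ$ have the same conditional law. Moreover,

$$
\sum_b|Y_b\triangle\widetilde Y_b|\le2\Delta,\qquad\sum_b|Y_b'\triangle\widetilde Y_b'|\le2\Delta.
$$

Glue the couplings $(Y,\widetilde Y)$ and $(\widetilde Y',Y')$ along their common marginal. The resulting coupling of $Y$ and $Y'$ has expected cost at most $4\mathsf E\Delta$. ∎

## 5. Approximations by independent blocks

In this section we cut a large ensemble into blocks that satisfy (4.2). We first express the energy through number fluctuations; compare [15].

For an $n$-point set $X\subset\mathbb T_n$, put

$$
V_X(r)=\int_0^n\big(X((y,y+r])-r\big)^2dy,\qquad \psi(u)=\int_0^1\Big(1-\frac ur\Big)_+\frac{dr}r,
$$

$$
\mathcal E_n(X)=\sum_{j\ne k}\psi\big(\operatorname{dist}(x_j,x_k)\big)+\int_1^\infty V_X(r)\frac{dr}{r^2}.
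$$

The function $\psi$ is nonnegative and integrable, and it vanishes on $[1,\infty)$.

**Lemma 5.1.** *There is a constant $a_\beta$ such that, uniformly in $X$,*

$$
-\log\rho_n(X)=\frac\beta2\mathcal E_n(X)+a_\beta n+O(\log n).
$$

*Proof.* Put

$$
U_r(x)=\sum_{z\in\mathbb Z}\Big(1-\frac{|x+zn|}r\Big)_+-\frac rn=\sum_{j\ne0}\frac{n\sin^2(\pi jr/n)}{\pi^2j^2r}\,e^{2\pi ijx/n}.
$$

Then $V_X(r)=r\sum_{j,k}U_r(x_j-x_k)$. Also

$$
\int_0^\infty U_r(x)\,\frac{dr}r=g_n(x)\qquad(x\notin n\mathbb Z),
$$

since both sides are continuous there and have Fourier coefficients $1/(2|j|)$ for $j\ne0$, and $0$ for $j=0$.

Sum this identity over pairs, and split the integral at $r=1$:

$$
2\sum_{j<k}g_n(x_k-x_j)=\mathcal E_n(X)-(n-1)-n\int_1^\infty U_r(0)\frac{dr}r.
$$

The number $U_r(0)$ depends only on $r/n$. It equals $1-r/n$ for $r\le n$, and is $O(n/r)$ for $r\geq n$. So the right side equals $\mathcal E_n(X)-n\log n-c_0n$ for an absolute constant $c_0$. The claim follows from (1.1) and Stirling's formula, since the terms of order $n\log n$ cancel. ∎

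Fix a large integer $\ell$, and put

$$
M=\lceil\log^2\ell\rceil,\qquad n=\ell+M,\qquad L=\log n.
$$

Let $N=B\ell$, where $B$ is so large that $B\ge\max(2,\log N)$. Take $X\sim\mu_N$, and for $b=1,\dots,B$ set

$$
X_b=(X-b\ell)\cap[0,\ell).
$$

Call $X_b$ *good* if $\big||X_b|-\ell\big|\le M/2$, and *bad* otherwise. By Lemma 3.3,

$$
\mathsf P(X_b\text{ is bad})\le C\ell^{-3}. \tag{5.1}
$$

We complete each $X_b$ to an $n$-point set $Y_b\subset\mathbb T_n$, using independent randomness for different $b$. This is a simple version of the screening procedure of [16].

- If $X_b$ is good, add $q=n-|X_b|$ independent uniform points of $[\ell+1,n-1]$. Note that $q\le3M/2$.
- If $X_b$ is bad, let $Y_b$ be an independent sample of $\mu_n$.

**Lemma 5.2.** *The tuple $Y=(Y_1,\dots,Y_B)$ satisfies (4.2), with $A$ depending only on $\beta$.*

*Proof.* Let $G$ be the event that $X_b$ is good, and put $h(y)=h_X(b\ell+y)$. On $G$ we have

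$$
\begin{aligned}
h_{Y_b}(y)-h_{Y_b}(0)&=h(y)-h(0)&&(0\le y<\ell),\\
|h_{Y_b}(y)-h_{Y_b}(0)|&\le2M&&(\ell\le y\le n).
\end{aligned}\tag{5.2}
$$

The second line uses $h_{Y_b}(n)=h_{Y_b}(0)$.

**The second moment.** Let $\bar h$ be the average of $h$ over $[0,\ell]$. By (3.2), $|w(Y_b)|^2$ is at most the integral over a period of $(h_{Y_b}-a)^2$, for any constant $a$. So on $G$,

$$
|w(Y_b)|^2\le\int_0^\ell(h-\bar h)^2dy+M\big(|h(0)-\bar h|+2M\big)^2.
$$

By Lemma 3.4, the second term has expectation at most $CM^3$. The first has expectation

$$
\frac1{2\ell}\int_0^\ell\!\!\int_0^\ell v_N(|y-y'|)\,dy\,dy'\le\ell\Big(\frac{\log \ell}{\beta\pi^2}+C\Big)\le n\sigma_n^2+Cn.
$$

The bad event contributes $n\sigma_n^2\,\mathsf P(G^c)\le C$. This proves the second condition in (4.2).

**The energy.** We claim that

$$
\mathsf E\big[1_G\,\mathcal E_n(Y_b)\big]\le\frac1B\mathsf E\,\mathcal E_N(X)+CM^3. \tag{5.3}
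$$

Consider first the sum involving $\psi$. Pairs within $X_b$ contribute, in expectation, at most $1/B$ of the corresponding sum for $X$. The added points are at distance at least one from $X_b$. Their mutual contribution has expectation at most $Cq^2/M\le CM$.

Next consider $V_{Y_b}(r)$. Intervals $(y,y+r]$ contained in $[0,\ell)$ contribute at most $\ell v_N(r)=\mathsf EV_X(r)/B$. The remaining $y\in[0,n)$ have measure at most $\min(n,r+M)$. For each of them, (5.2) and Lemma 3.4 give

$$
\mathsf E\big[1_G(h_{Y_b}(y+r)-h_{Y_b}(y))^2\big]\le CM^2.
$$

Since $\int_1^\infty\min(n,r+M)r^{-2}dr\le CM$, we obtain (5.3).

**The entropy.** Let $K(\chi,d\eta)$ be the Markov kernel taking $X_b$ to $Y_b$. Define a kernel in the reverse direction by

$$
R(\eta,d\chi)=\tfrac12\delta_{\eta\cap[0,\ell)}(d\chi)+\tfrac12e^{-\ell}\Lambda(d\chi),
$$

where $\chi$ ranges over finite subsets of $[0,\ell)$.

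Let $\Theta(\chi,\eta)$ be the density of $\Lambda(d\chi)K(\chi,d\eta)$ with respect to $\mu_n(d\eta)R(\eta,d\chi)$. The added points have $\Lambda$-density $q!/(M-2)^q\le e^{CM}$. Using the first term of $R$ for good $\chi$ and the second for bad $\chi$, we get

$$
\Theta(\chi,\eta)\le
\begin{cases}
2e^{CM}/\rho_n(\eta)&\text{if $\chi$ is good},\\
2e^{\ell}&\text{if $\chi$ is bad}.
\end{cases}
$$

The measure $\Lambda$ on $\mathbb T_N$ is the product of its restrictions to the blocks. Hence the law of $(X_b,Y_b)_b$ has density $\rho_N(X)\prod_b\Theta(X_b,Y_b)$ with respect to $(\mu_n\otimes R)^{\otimes B}$. Data processing gives

$$
D\big(\operatorname{law}(Y)\,\|\,\mu_n^{\otimes B}\big)\le\mathsf E\log\rho_N(X)+\sum_b\mathsf E\log\Theta(X_b,Y_b).
$$

By Lemma 5.1, (5.1) and (5.3),

$$
\begin{aligned}
\mathsf E\log\rho_N(X)&\le-\frac\beta2\mathsf E\,\mathcal E_N(X)-a_\beta N+C\log N,\\
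\mathsf E\log\Theta(X_b,Y_b)&\le\frac\beta{2B}\mathsf E\,\mathcal E_N(X)+a_\beta\ell+CM^3.
\end{aligned}
$$

The energy terms are finite and cancel, as do the terms containing $a_\beta$. What remains is at most $CBM^3+C\log N\le CBL^6$. ∎

## 6. Proof of Theorem 1.1

We first prove the coupling theorem. Put $\varepsilon_\ell=(\log\log\ell/\log\ell)^{1/4}$.

*Proof of Theorem 1.2.* We keep the notation of Section 5. By Lemma 5.2 and Proposition 4.2, we can couple $X\sim\mu_N$ and $Y$ with $Y'\sim\mu_n^{\otimes B}$ so that

$$
\sum_b\mathsf E|Y_b\triangle Y_b'|\le CN\varepsilon_\ell.
$$

Put $W_b=Y_b'\cap[0,\ell)$. If $X_b$ is good, then $X_b=Y_b\cap[0,\ell)$. By (5.1), Lemma 3.4 and the Cauchy–Schwarz inequality,

$$
\mathsf E\big[(|X_b|+n)1_{\{X_b\text{ is bad}\}}\big]\le C.
$$

Therefore

$$
\sum_b\mathsf E|X_b\triangle W_b|\le CN\varepsilon_\ell.
$$

Apply a uniform cyclic shift to the block indices. This preserves both marginals and makes the coupling $\mathsf T_\ell$-invariant.

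Now let $B\to\infty$. The first marginal converges to Sine$_\beta$. The second converges to the process $W$ made of independent copies of the restriction of $\mu_n$ to $[0,\ell)$. Hence the couplings are tight, and any subsequential limit is a $\mathsf T_\ell$-invariant coupling $(X,W)$ with $X$ distributed as Sine$_\beta$.

The total variation of the difference of two configurations on an open interval is lower semicontinuous in the vague topology. Neither process has a point at $0$ almost surely. Thus

$$
\mathsf E\big|(X\triangle W)\cap[0,\ell)\big|\le C\ell\varepsilon_\ell. \tag{6.1}
$$

In particular, (6.1) couples one block of $W$ with one block of $X$. Apply this one-block coupling independently to every block of $W$. The resulting process has the law of $X^\ell$, and the triangle inequality proves the theorem. ∎

**Lemma 6.1.** *The map $\mathsf T_1$ has infinite entropy under Sine$_\beta$.*

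*Proof.* Fix $\ell$ so large that the right side of (6.1) is at most $\ell/2$. Let $X^{[k]}$ and $W^{[k]}$ be the vectors of counts in the $\ell2^k$ dyadic intervals of length $2^{-k}$ in $[0,\ell)$. Write $H$ for Shannon entropy.

One block of $W$ has a bounded $\Lambda$-density, and its mean number of points is $\ell$. A value of $W^{[k]}$ with $q$ points thus has probability at most $C_\ell2^{-kq}$. Hence

$$
H(W^{[k]})\ge k\ell\log2-\log C_\ell.
$$

The sum of $2^{-k|u|_1}$ over $u\in\mathbb Z^{\ell2^k}$ is at most $e^{4\ell}$. Since $\mathsf E|X^{[k]}-W^{[k]}|_1\le\ell/2$, Gibbs' inequality gives

$$
H(X^{[k]}-W^{[k]})\le\tfrac12k\ell\log2+4\ell.
$$

The blocks of $W$ are independent, and the coupling is $\mathsf T_\ell$-invariant. So the entropy of $\mathsf T_\ell$ under Sine$_\beta$ is at least

$$
H(W^{[k]})-H(X^{[k]}-W^{[k]}).
$$

This tends to infinity with $k$. The entropy of $\mathsf T_\ell$ is $\ell$ times that of $\mathsf T_1$, which proves the claim. ∎

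*Proof of Theorem 1.1.* By Theorem 1.2 and Proposition 2.3, the map $\mathsf T_1$ is Bernoulli under Sine$_\beta$. Its entropy is infinite by Lemma 6.1. Lemma 2.2(3) completes the proof. ∎
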